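\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tn}{\mathbb{T}^n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator*{\osc}{osc}

\title[Least action for incompressible viscous fluids]{Classical solutions of the least action principle for incompressible viscous fluids}
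\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bredinger's problem is a least action principle for incompressible viscous fluids: one minimizes the entropy relative to Brownian motion among volume preserving path measures. We prove that, when the endpoint condition is imposed through a smooth potential, the minimizer has a pressure which is smooth up to the initial and final times. This holds in every dimension, for every positive viscosity and for data of any size. The same estimate shows that the unrelaxed and non-convex problem, posed among Brownian flows of volume preserving diffeomorphisms, has a smooth minimizer.

Two consequences are derived. When the endpoint law is prescribed exactly, the pressure is smooth at intermediate times for an open and dense set of laws, and for all laws with finite entropy if the viscosity is large. When the minimization is repeated on short time intervals, keeping only the mean velocity from one interval to the next, the minimizers converge to the solution of the incompressible Navier-Stokes equation as long as this solution is smooth.
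\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

According to Arnold \cite{Arn66}, a perfect incompressible fluid follows a geodesic in the group of volume preserving diffeomorphisms. Shnirelman \cite{Shn85} found three-dimensional configurations which no shortest path connects, and Brenier \cite{Bre89} restored existence by minimizing the action over probability measures on paths. Arnaudon, Cruzeiro, Léonard and Zambrini \cite{ACLZ} proposed a viscous version of Brenier's problem, in which the action is the entropy relative to Brownian motion. It is called Bredinger's, or Brödinger's, problem.

Two questions are left by \cite{ACLZ}. The first is regularity. The equations of motion are derived there under the assumption that the pressure is a regular function, and this assumption is not verified. The second is the relation with the Navier-Stokes equation. The velocity conditioned on the final position satisfies the right momentum equation but is not divergence free, while its average is divergence free but is not shown to satisfy a closed equation.

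The present article addresses both questions. Its main result is that viscosity makes the least action principle classically solvable in every dimension, once the endpoint condition is expressed by a potential. This is true for Bredinger's problem and also for the viscous analogue of Arnold's original problem, which therefore needs no relaxation. Iterating either minimization produces the Navier-Stokes equation.

The optimality system has the scaling of the Navier-Stokes equation, and the bound given by the action is supercritical for this scaling. Our starting point is that the pressure cancels from the equation satisfied by the ratio of two solutions of the same Feynman-Kac equation. These ratios obey a maximum principle, which is a scale invariant bound. In turn, incompressibility expresses the drift of the equation as a singular integral of the gradients of the ratios. We close this loop in a Morrey space attached to cylinders which move with the fluid, and we prove that drifts in this space preserve Hölder continuity.

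\subsection*{Literature}

Baradat \cite{Bar20} proved that the pressure in Bredinger's problem exists as a distribution. Baradat and Léonard \cite{BL20} obtained the product form of the minimizer when incompressibility is imposed at finitely many times. The small noise limit is studied in \cite{BM20}, a discretization in \cite{BCN19}, and a related problem on couplings in \cite{CP26}. We know of no published result giving a smooth pressure for large data.

The Navier-Stokes equation characterizes the critical points of the stochastic action for another class of variations \cite{Ya83,CC07}. Minimizers of this action were constructed among generalized flows in \cite{AAC14,ACF18}. Gigli and Mosconi \cite{GM12} obtained weak Navier-Stokes solutions from a different sequence of minimization problems. Our iteration is also related to Chorin's projection method \cite{Cho68}.

The Hölder estimate follows De Giorgi's scheme, with Moser's logarithm \cite{Mos64}. The idea of following the averaged drift is taken from Caffarelli and Vasseur \cite{CV10}. Scale invariant divergence free drifts are treated in \cite{FV11,NU12,SSSZ12}. Here the drift is only controlled in a space-time $L^2$ norm on moving cylinders, and the density of the invariant measure depends on time, so we give a complete proof.

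\subsection*{Outline of the paper}

The problems and the three main theorems are stated in Section \ref{sec-pb}. Section \ref{sec-est} contains the a priori estimate on which everything rests. Classical solutions are constructed in Section \ref{sec-exist}. Section \ref{sec-bdg} deals with a prescribed endpoint law, and Section \ref{sec-ns} with the Navier-Stokes equation.

We do not prove that the pressure is smooth for \emph{every} endpoint law when the viscosity is small; see Remarks \ref{rem-scope}.

\subsection*{Notation}

The state space is the torus $\Tn=\RR^n/\mathbb{Z}^n$, $n\ge1$, with its normalized volume measure $\vol$. The canonical process on $C([0,T],\Tn)$ is $(X_t)$. For a path measure $Q$, we write $Q_t$, $Q_{st}$ and $Q_{[s,t]}$ for the laws of $X_t$, of $(X_s,X_t)$ and of the path restricted to $[s,t]$. The bridge $Q^{xy}$ is $Q$ conditioned on $X_0=x$, $X_T=y$. The relative entropy is $H(Q|R)=E_Q\log(dQ/dR)$.

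The Leray projection onto divergence free fields is $\Pi$, and $\Pi^\perp=\mathrm{Id}-\Pi=\nabla\Delta^{-1}\nabla\cdot{}$. The ball of center $x$ and radius $r$ is $B_r(x)$, with $B_r=B_r(0)$. Smooth functions on $[0,T]\times\Tn$ are smooth up to $t=0$ and $t=T$.

\section{Two least action problems}\label{sec-pb}

Fix $a>0$ and $T>0$. Let $R$ be the law of $X_0+\sqrt a\,W_t$, where $X_0$ is uniform and $W$ is an independent Brownian motion. The set of \emph{incompressible} path measures is
\[
\II:=\{Q:\ Q_t=\vol\text{ for all }0\le t\le T\}.
\]
By Girsanov's theory \cite{Leo12}, under any $Q\in\II$ with finite entropy we have $dX_t=v_t\,dt+\sqrt a\,dW_t$ for some adapted drift $v$, and
\begin{equation}\label{eq-girsanov}
H(Q|R)=\frac1{2a}E_Q\int_0^T|v_t|^2\,dt .
\end{equation}

\subsection*{Bredinger's problem}

Let $\mathcal{P}$ be the set of probability measures $\pi$ on $\Tn\times\Tn$ with uniform marginals and $H(\pi|R_{0T})<\infty$. For $\pi\in\mathcal P$, the problem
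\begin{equation}\label{eq-bdg}
H(Q|R)\to\min;\qquad Q\in\II,\quad Q_{0T}=\pi \tag{Bdg}
\end{equation}
has a unique solution \cite[Section 5]{ACLZ}. Replacing the endpoint constraint by a potential $\eta:\Tn\times\Tn\to\RR$ gives
\begin{equation}\label{eq-B}
H(Q|R)-E_Q\,\eta(X_0,X_T)\to\min;\qquad Q\in\II. \tag{B$_\eta$}
\end{equation}
A solution of \eqref{eq-B} solves \eqref{eq-bdg} for its own endpoint law. A typical $\eta$ penalizes the distance from $X_T$ to the image of $X_0$ by a given diffeomorphism.

\begin{definition}\label{def-cl}
A measure $P\in\II$ is \emph{classical} if
\begin{equation}\label{eq-cl}
P=K(X_0,X_T)\exp\Big(\int_0^Tp(t,X_t)\,dt\Big)R
\end{equation}
with $K>0$ and $p$ smooth. The function $p$, normalized by $\int p(t,x)\,dx=0$, is its \emph{pressure}.
\end{definition}

Classical measures are regular solutions in the sense of \cite[Section 4]{ACLZ}, so the Hamilton-Jacobi and Burgers equations derived there apply to them.

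\subsection*{Arnold's problem with viscosity}

Let $u$ be a smooth divergence free field on $[0,T]\times\Tn$. The equation $dX_t=u(t,X_t)\,dt+\sqrt a\,dW_t$ generates a stochastic flow of volume preserving diffeomorphisms. We denote by $P^u\in\II$ the law of $X$ when $X_0$ is uniform. Restricting \eqref{eq-B} to these measures gives
\begin{equation}\label{eq-A}
\frac1{2a}\int_0^T\!\!\int_{\Tn}|u|^2\,dxdt-E_{P^u}\,\eta(X_0,X_T)\to\min;\qquad u\text{ smooth},\ \nabla\cdot u=0. \tag{A$_\eta$}
\end{equation}
This problem is not convex. It stands to \eqref{eq-B} as Arnold's problem stands to Brenier's.

\begin{theorem}\label{thm-main}
Let $n\ge1$, $a>0$, $T>0$ and $\eta\in C^\infty(\Tn\times\Tn)$.
\begin{enumerate}[(a)]
\item Problem \eqref{eq-B} has a unique solution, and this solution is classical:
\[
P=\exp\Big(\eta(X_0,X_T)+\phi_0(X_0)+\phi_T(X_T)+\int_0^Tp(t,X_t)\,dt\Big)R .
\]
The functions $\phi_0,\phi_T,p$ can be chosen bounded in $C^\infty$ when $\eta$ is bounded in $C^\infty$.
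\item The infimum in \eqref{eq-A} is attained by a smooth divergence free field.
\end{enumerate}
\end{theorem}

\subsection*{Prescribed endpoint law}

Call $\pi\in\mathcal P$ \emph{regular} if the solution $P$ of \eqref{eq-bdg} is such that $P_{[s,t]}$ is classical for all $0<s<t<T$. The pressure is then a smooth function on $(0,T)\times\Tn$. We equip $\mathcal P$ with the distance
\[
\|\pi-\pi'\|_{\TV}+|H(\pi|R_{0T})-H(\pi'|R_{0T})|.
\]

\begin{theorem}\label{thm-bdg}
Let $n\ge1$.
\begin{enumerate}[(a)]
\item For all $a,T>0$, the regular laws contain an open and dense subset of $\mathcal P$.
\item There is $a_0(n)$ such that every $\pi\in\mathcal P$ is regular when $aT\ge a_0(n)$.
\end{enumerate}
\end{theorem}

\subsection*{Navier-Stokes equation}

The \emph{mean velocity} of a path measure with drift $v$ is $E[v_t\mid X_t=\cdot\,]$. Fix a smooth $1$-periodic function $s_0$ with $|s_0'|\le1$ and $s_0(r)=r$ for $|r|\le1/8$. Set $s(z)=(s_0(z_1),\dots,s_0(z_n))$, so that $s(y-x)$ is a smooth version of the displacement from $x$ to $y$.

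Let $u_0$ be a smooth divergence free field, $N$ an integer, $\tau=T/N$ and $t_i=i\tau$. Given $u_i$, let $P^i$ be the solution of \eqref{eq-B} on the interval $[t_i,t_{i+1}]$ for the potential
\begin{equation}\label{eq-step}
\eta_i(x,y)=a^{-1}\,u_i(x)\cdot s(y-x),
\end{equation}
and let $u_{i+1}$ be the mean velocity of $P^i$ at time $t_{i+1}$. By Theorem \ref{thm-main} and Lemma \ref{lem-mean} below, $u_{i+1}$ is smooth and divergence free, so the construction goes on. Let $P^\tau\in\II$ be the path measure obtained by joining the $P^i$, independently given the positions $X_{t_i}$.

\begin{theorem}\label{thm-ns}
Let $(U,q)$ be a smooth solution on $[0,T]\times\Tn$ of
\[
\partial_tU+U\cdot\nabla U+\nabla q=\frac a2\Delta U,\qquad\nabla\cdot U=0,\qquad U(0)=u_0 .
\]
There is a constant $C$ such that, for all $\tau$ small enough,
\[
\max_i\|u_i-U(t_i)\|_{L^2}^2+H(P^\tau|P^U)\le C\tau .
\]
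The same holds if each $P^i$ is the law given by a solution of \eqref{eq-A} instead.
\end{theorem}

\begin{remarks}\label{rem-scope}\
\begin{enumerate}[(a)]
\item The bounds in Theorem \ref{thm-main} depend on the size of $\eta$. We have no general bound on the multiplier of the constraint $Q_{0T}=\pi$. This is why Theorem \ref{thm-bdg}(a) may leave out a nowhere dense set of laws.
\item The measures $P^\tau$ are defined for all times from $u_0$ alone, with no smoothing or truncation of the velocity. Theorem \ref{thm-ns} does not say that the mean velocity of a single minimizer solves the Navier-Stokes equation, and it gives no information beyond the lifespan of $U$.
\item Reversing time exchanges $\eta(x,y)$ with $\eta(y,x)$. The sign of the viscous force comes from evaluating $u_i$ at the starting point in \eqref{eq-step}.
\end{enumerate}
\end{remarks}

The time change $t\mapsto at/2$ reduces Theorems \ref{thm-main} and \ref{thm-bdg} to the case $a=2$, where the generator of $R$ is $\Delta$. We assume $a=2$ in Sections \ref{sec-est}, \ref{sec-exist} and \ref{sec-bdg}.

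\section{A priori estimates}\label{sec-est}

\subsection*{A forward-backward system}

Let $(J,\nu)$ be a finite measure space, and write $\langle f\rangle=\int_Jf_j\,\nu(dj)$. Both problems lead to the following system on $[0,T]\times\Tn$, whose unknowns are a density $m$, a vector field $b$ and two families of functions $(h_j)$, $(k_j)$:
\begin{gather}
\partial_tm+\nabla\cdot(mb)=0,\label{eq-m}\\
m(\partial_th_j+b\cdot\nabla h_j)=\nabla\cdot(m\nabla h_j),\qquad
-m(\partial_tk_j+b\cdot\nabla k_j)=\nabla\cdot(m\nabla k_j),\label{eq-hk}\\
b=\sfA\big[m\langle k\nabla h-h\nabla k\rangle\big].\label{eq-b}
\end{gather}

\begin{hypotheses}\label{hyp}\
\begin{enumerate}[(a)]
\item The functions $m,b,h_j,k_j$ are smooth, and $\sup_j(|\nabla h_j|+|\nabla k_j|)$ is bounded.
\item $|h_j|\le1$, $|k_j|\le1$, $\Lambda^{-1}\le m\le\Lambda$ and $\nu(J)\le\Lambda$.
\item Either $m=1/\langle hk\rangle$ and $\sfA=\Pi^\perp$, or $m=1$ and $\sfA=-e^{\eps\Delta}\Pi$ for some $\eps\ge0$.
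\end{enumerate}
\end{hypotheses}

Hypothesis (a) is only qualitative.

\begin{theorem}\label{thm-est}
Assume \eqref{eq-m}--\eqref{eq-b} and Hypotheses \ref{hyp}.
\begin{enumerate}[(a)]
\item For $\delta>0$, each derivative of $m,b,h_j,k_j$ is bounded on $[\delta,T-\delta]\times\Tn$ in terms of its order and of $n,\Lambda,T,\delta$.
\item If $\|h_j(0)\|_{C^N}\le1$ and $\|k_j(T)\|_{C^N}\le1$ for all $j$, with $N\ge3$, then the derivatives $\partial_t^l\nabla^i$ of $m,b,h_j,k_j$ with $2l+i\le N-2$ are bounded on $[0,T]\times\Tn$ in terms of $n,\Lambda,T,N$.
\end{enumerate}
\end{theorem}

Until the last step of the proof, the constants $C,c>0$ depend only on $n$ and $\Lambda$. Functions on $\Tn$ are viewed as periodic functions on $\RR^n$. Reversing time and the sign of $b$ exchanges the two equations \eqref{eq-hk}, so what is proved for $h_j$ also holds for $k_j$.

The symbol of $\sfA$ satisfies Mikhlin's conditions of all orders, uniformly in $\eps$. Hence $\sfA$ is bounded on $L^q$ for $1<q<\infty$ and on the Hölder spaces of non-integer order, and its kernel has a gradient bounded by $C|x|^{-n-1}$ off the origin \cite[Chapter VI]{Ste93}. Splitting a periodic field $f$ into its parts inside and outside $B_{16r}(x)$ gives, for all $r>0$,
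\begin{equation}\label{eq-cz}
\inf_{\xi\in\RR^n}\fint_{B_{8r}(x)}|\sfA f-\xi|^2\le C\sum_{i\ge0}2^{-i}\fint_{B_{2^ir}(x)}|f|^2 .
\end{equation}

A \emph{subsolution} is a Lipschitz function $v$ such that
\[
\partial_t(mv)+\nabla\cdot(mbv-m\nabla v)\le0
\]
in the sense of distributions. By \eqref{eq-m}, convex Lipschitz functions of $h_j$ are subsolutions, and so are convex nondecreasing Lipschitz functions of a subsolution. Let $v\ge0$ be a subsolution and $0\le\chi\le1$ a Lipschitz cutoff with compact support in space. Testing with $v\chi^2$ gives
\begin{equation}\label{eq-cacc}
\int_{t_1}^{t_2}\!\!\int\chi^2|\nabla v|^2\le C\int\chi^2v^2\Big|_{t_1}+C\int_{t_1}^{t_2}\!\!\int v^2\big(|\nabla\chi|^2+|\partial_t\chi+b\cdot\nabla\chi|\big).
\end{equation}

\subsection*{A scale invariant bound on the drift}

An \emph{$r$-trajectory} is a solution of $\dot\gamma(t)=\fint_{B_r(\gamma(t))}b(t,x)\,dx$. For $\theta>0$, let
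\[
\MM(\theta):=\sup\int_S\fint_{B_{8r}(\gamma(t))}|b(t,x)-\dot\gamma(t)|^2\,dx\,dt,
\]
where the supremum runs over all $r>0$, all $r$-trajectories $\gamma$ and all time intervals $S$ with $|S|\le\theta r^2$. This is a nondecreasing function of $\theta$, with
\begin{equation}\label{eq-doubling}
\MM(\theta)\le4T\|b\|_\infty^2,\qquad\MM(2\theta)\le2\MM(\theta).
\end{equation}
Set $\eps_n:=16^{-n}/4$.

\begin{lemma}\label{lem-chain}
Assume that $\theta\MM(\theta)\le\eps_n$ and $|S|\le\theta r^2$. For $i\ge0$, let $\gamma_i$ be $2^ir$-trajectories which all pass through the same point at some time of $S$. Then
\[
\int_S|\dot\gamma_i-\dot\gamma_{i+1}|^2\,dt\le16^n\MM(\theta),\qquad|\gamma_i-\gamma_{i+1}|\le r\ \text{ on }S .
\]
\end{lemma}

\begin{proof}
As long as $|\gamma_i-\gamma_{i+1}|\le r$, the ball $B_{2^ir}(\gamma_i)$ lies in $B_{2^{i+4}r}(\gamma_{i+1})$. Therefore $|\dot\gamma_i-\dot\gamma_{i+1}|^2$ is at most $16^n$ times the average of $|b-\dot\gamma_{i+1}|^2$ over the larger ball. On such a time interval we obtain the first inequality, and then $|\gamma_i-\gamma_{i+1}|^2\le\theta r^216^n\MM(\theta)\le r^2/4$. So the distance never reaches $r$ on $S$.
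\end{proof}

\begin{proposition}\label{prop-morrey}
There is $C_0=C_0(n,\Lambda)\ge1$ such that $\MM(\theta)\le C_0$ for all $\theta\le\eps_n/(2C_0)$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq-boot}
\theta\le1\ \text{ and }\ \theta\MM(\theta)\le\eps_n\quad\Longrightarrow\quad\MM(\theta)\le C_0 .
\end{equation}
Let $\gamma_0$ be an $r$-trajectory, let $|S|\le\theta r^2$, and take $\gamma_i$ as in Lemma \ref{lem-chain}. Put $\varrho=2^ir$. We apply \eqref{eq-cacc} to $|h_j|$, with $\chi=\chi_0((x-\gamma_i(t))/\varrho)$, where $\chi_0$ equals $1$ on $B_4$ and is supported in $B_8$. Since $\partial_t\chi+b\cdot\nabla\chi=(b-\dot\gamma_i)\cdot\nabla\chi$, we get
\[
\int_S\fint_{B_{4\varrho}(\gamma_i)}|\nabla h_j|^2\le C\Big(1+\frac{|S|}{\varrho^2}+\frac{\sqrt{|S|\MM(\theta)}}{\varrho}\Big)\le C .
\]
The same bound holds for $k_j$. By Lemma \ref{lem-chain}, $|\gamma_0-\gamma_i|\le ir\le\varrho$. Hence the field $f=m\langle k\nabla h-h\nabla k\rangle$ satisfies
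\[
\int_S\fint_{B_{2^ir}(\gamma_0)}|f|^2\le C\qquad\text{for all }i\ge0.
\]
Now use \eqref{eq-b} and \eqref{eq-cz}. Since $\dot\gamma_0$ is the average of $b$ over $B_r(\gamma_0)$, it may replace the optimal $\xi$ at the cost of a dimensional factor. This proves \eqref{eq-boot}.

By \eqref{eq-doubling}, the assumption of \eqref{eq-boot} holds for all small $\theta$. If it holds for some $\theta\le\eps_n/(4C_0)$, then $2\theta\MM(2\theta)\le4\theta C_0\le\eps_n$, so it holds for $2\theta$. The proposition follows by repeated doubling.
\end{proof}

\subsection*{Hölder continuity}

From now on, $\theta\le\eps_n/(2C_0)$ is a small number depending only on $n$ and $\Lambda$. It is fixed in the proof of Lemma \ref{lem-growth}, independently of Lemmas \ref{lem-straight} and \ref{lem-dg}. We extend $b$ by $0$ and $m$ by $m(0,\cdot)$ to negative times. This affects neither \eqref{eq-m} nor $\MM$.

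Let $\gamma$ be an $r$-trajectory. The change of variables
\[
(t,x)\mapsto\big(t_0+r^2t,\ \gamma(t_0+r^2t)+rx\big),
\]
with $b$ replaced by $r(b-\dot\gamma)$, preserves \eqref{eq-m}, the notion of subsolution and $\MM$. The next three lemmas are stated in these variables, on the time interval $[-\theta,0]$. The constant curve $0$ is then a $1$-trajectory, so that
\begin{equation}\label{eq-unit}
\int_{-\theta}^0\fint_{B_8}|b|^2\le C_0 .
\end{equation}

On cylinders which do not move, the bound of Proposition \ref{prop-morrey} deteriorates only logarithmically.

\begin{lemma}\label{lem-straight}
If $x\in B_2$, $0<\varrho\le1$, and $S\subset[-\theta,0]$ is an interval with $|S|\le\varrho^2$, then
\[
\int_S\int_{B_\varrho(x)}|b|^2\le C\varrho^{\,n-1/5}.
\]
\end{lemma}

\begin{proof}
We may assume that $\varrho=2^{-N}$ and $|S|\le\theta\varrho^2$. For $0\le i\le N$, let $\gamma_i$ be the $2^i\varrho$-trajectory which is at $x$ at a fixed time of $S$. Arguing as in Lemma \ref{lem-chain}, we deduce from \eqref{eq-unit} that $\int_S|\dot\gamma_N|^2\le8^nC_0$ and $|\gamma_N-x|\le\varrho$ on $S$. By that lemma,
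\[
\|\dot\gamma_i\|_{L^2(S)}\le C(N+1),\qquad|\gamma_i-x|\le(N+1)\varrho .
\]
Take the least $i$ with $2^i\ge N+1$. Then $i\le N$ and $B_\varrho(x)\subset B_{8\cdot2^i\varrho}(\gamma_i)$. Writing $b=(b-\dot\gamma_i)+\dot\gamma_i$, we bound the integral by $C\varrho^n(N+1)^{n+2}$.
\end{proof}

\begin{lemma}\label{lem-dg}
There is $\eps_0>0$ with the following property. If $0\le v\le1$ is a subsolution on $[-\theta,0]\times B_2$ with $\iint v^2\le\eps_0$, then $v\le1/2$ on $[-\theta/2,0]\times B_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a pointwise bound.} For $z=(t,x)$, let $Z_\varrho(z)=(t-\varrho^2,t]\times B_\varrho(x)$. We claim that any subsolution $v\ge0$ on $Z_\varrho(z)\subset[-\theta,0]\times B_2$ satisfies
\begin{equation}\label{eq-point}
v(z)\le C\fint_{Z_\varrho(z)}v+C\sum_{s=2^{-i}\varrho,\ i\ge0}\Big(s^{-n-1/5}\int_{Z_s(z)}|\nabla v|^2\Big)^{1/2}.
\end{equation}
For $t'<t$, put $s=\sqrt{t-t'}$ and $\chi(t',x')=\chi_0((x'-x)/s)$, where $\chi_0\ge0$ is a fixed bump function supported in $B_1$. Let $\bar v(t')=\int mv\chi\big/\int m\chi$. By \eqref{eq-m} and the definition of a subsolution,
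\[
\Big(\int m\chi\Big)\frac{d\bar v}{dt'}\le\int m\big[(v-\bar v)(\partial_{t'}\chi+b\cdot\nabla\chi)-\nabla v\cdot\nabla\chi\big].
\]
The Poincaré inequality then gives
\[
\frac{d\bar v}{dt'}\le Cs^{-n}\,\|\nabla v\|_{L^2(B_s(x))}\,\big\|s^{-1}+|b|\big\|_{L^2(B_s(x))}.
\]
Integrate this inequality over dyadic ranges of $s$, using the Cauchy-Schwarz inequality and Lemma \ref{lem-straight}. As $t'\to t$, $\bar v(t')$ tends to $v(z)$. Averaging over the starting time $t'\in(t-\varrho^2,t-\varrho^2/4)$, we obtain \eqref{eq-point}.

\emph{Step 2: the iteration.} We measure level sets with $\sigma=(1+|b|)\,dxdt$. For $l\ge0$, set
\begin{gather*}
v_l=(v-\tfrac12+2^{-l-2})_+,\qquad D_l=\big[-\tfrac\theta2(1+2^{-l}),0\big]\times B_{1+2^{-l}},\\
A_l=\sigma(D_l\cap\{v_l>0\}).
\end{gather*}
By \eqref{eq-unit} and Chebyshev's inequality, $A_0\le C\sqrt{\eps_0}$. Let $D_l'$ be the cylinder halfway between $D_l$ and $D_{l+1}$. By \eqref{eq-cacc},
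\begin{equation}\label{eq-level}
\int_{D_l'}|\nabla v_l|^2\le C4^lA_l .
\end{equation}
Assume that $A_l>0$. Put $\varrho_l=(C_12^lA_l)^{1/(n+2)}$, with $C_1$ large, and suppose that $\varrho_l\le c2^{-l}$, with $c$ so small that $Z_{\varrho_l}(z)\subset D_l'$ for all $z\in D_{l+1}$.

Let $z\in D_{l+1}$ with $v_{l+1}(z)>0$, so that $v_l(z)>2^{-l-3}$. Apply \eqref{eq-point} to $v_l$ with $\varrho=\varrho_l$. The first term is at most $C2^{-l}/C_1\le2^{-l-4}$. Since $\sum_ss^{1/10}\le C$, there is a radius $s\le\varrho_l$ with
\[
\int_{Z_s(z)}|\nabla v_l|^2\ge c\,4^{-l}s^{\,n+2/5}.
\]
By Lemma \ref{lem-straight}, the parabolic ball $(t-25s^2,t+25s^2)\times B_{5s}(x)$, restricted to times in $[-\theta,0]$, has $\sigma$-measure at most
\[
Cs^{\,n+9/10}\le C\varrho_l^{1/2}\,4^l\int_{Z_s(z)}|\nabla v_l|^2 .
\]
Vitali's lemma provides disjoint cylinders $Z_s(z)$ whose enlarged balls cover the set $D_{l+1}\cap\{v_{l+1}>0\}$. With \eqref{eq-level}, we obtain
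\[
A_{l+1}\le C16^l\varrho_l^{1/2}A_l\le C^{l+1}A_l^{1+1/(2n+4)}.
\]
Choose $L\ge2^{n+3}$ large, and then $\eps_0$ small. By induction, $A_l\le A_0L^{-l}$ and $\varrho_l\le c2^{-l}$ for all $l$. Thus $A_l\to0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem-growth}
If $\theta$ is small enough, there is $\mu\in(0,1)$ with the following property. Let $0\le v\le1$ be a subsolution on $[-\theta,0]\times B_4$ such that $v(-\theta,\cdot)$ vanishes on at least half of $B_2$. Then $v\le1-\mu$ on $[-\theta/2,0]\times B_1$.
\end{lemma}

\begin{proof}
For $L\ge1$, let $w=-\log\big(1-(1-e^{-L})v\big)$. Then $0\le w\le L$ and
\[
\partial_t(mw)+\nabla\cdot(mbw-m\nabla w)\le-m|\nabla w|^2 .
\]
Test this inequality with $\chi(x)^2$, where $\chi$ is a fixed cutoff supported in $B_4$. By \eqref{eq-unit}, $\int_{-\theta}^0\int_{B_4}|b|\le C\sqrt\theta$, with $C$ independent of $\theta$. Using also \eqref{eq-m}, we get for all $t\in[-\theta,0]$
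\begin{equation}\label{eq-log}
\int m(L-w)\chi^2\Big|_t\ge\int m(L-w)\chi^2\Big|_{-\theta}+\frac12\int_{-\theta}^t\!\int m\chi^2|\nabla w|^2-CL\sqrt\theta .
\end{equation}
Take first $\chi=1$ on $B_2$, with support in $B_3$. The first term on the right is at least $cL$. We now fix $\theta$ so small that the last term is at most half of this. It follows that, for some $c_1\in(0,1)$ independent of $L$, the set $\{w(t,\cdot)\le(1-c_1)L\}\cap B_3$ has measure at least $c_1$ at every time $t$.

Taking next $\chi=1$ on $B_3$ in \eqref{eq-log}, we find $\int_{-\theta}^0\int_{B_3}|\nabla w|^2\le CL$. The function
\[
\tilde v=c_1^{-1}\,(w/L-1+c_1)_+
\]
is a subsolution with values in $[0,1]$. At each time it vanishes on a subset of $B_3$ of measure $c_1$. By the Poincaré inequality, $\int_{-\theta}^0\int_{B_3}\tilde v^2\le C/L$. Fix $L$ so large that Lemma \ref{lem-dg} applies. Then $w\le(1-c_1/2)L$ on $[-\theta/2,0]\times B_1$, which is the desired bound on $v$.
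\end{proof}

\begin{proposition}\label{prop-holder}
There is $\alpha=\alpha(n,\Lambda)>0$ such that $\|h_j(t)\|_{C^\alpha(\Tn)}\le C(1+t^{-\alpha/2})$ for $0<t\le T$. If $h_j(0)$ is $1$-Lipschitz, then $\|h_j(t)\|_{C^\alpha(\Tn)}\le C$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
Write $h=h_j$ and fix $(t_0,x_0)$. Let $\gamma^r$ be the $r$-trajectory through this point, and
\[
\CC_r=\{(t,x):\ t_0-\theta r^2\le t\le t_0,\ t\ge0,\ |x-\gamma^r(t)|<4r\}.
\]
By Lemma \ref{lem-chain}, $|x-\gamma^r(t)|<4r/8+3r/8<r$ on $\CC_{r/8}$. So $\CC_{r/8}$ lies in the region where the conclusion of Lemma \ref{lem-growth} holds at scale $r$.

Suppose that $\theta r^2\le t_0$, and let $\ell$ be the midpoint of the range of $h$ on $\CC_r$. One of the subsolutions $(h-\ell)_+$, $(\ell-h)_+$ vanishes on half of $B_{2r}(\gamma^r)$ at the bottom of the cylinder. Lemma \ref{lem-growth} gives
\[
\osc_{\CC_{r/8}}h\le(1-\mu/2)\osc_{\CC_r}h .
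\]
Iterating from $r=\min(1,\sqrt{t_0/\theta})$ proves the first assertion.

Suppose now that $\theta r^2>t_0$. Let $\ell_+$ and $\ell_-$ be the supremum and infimum of $h(0)$ on $B_{4r}(\gamma^r(0))$. The functions $(h-\ell_+)_+$ and $(\ell_--h)_+$, extended by zero to negative times, are subsolutions in the moving cylinder, and Lemma \ref{lem-growth} applies to both. If $h(0)$ is $1$-Lipschitz, then $\ell_+-\ell_-\le8r$, and we obtain
\[
\osc_{\CC_{r/8}}h\le(1-\mu)\osc_{\CC_r}h+8r.
\]
Iterating the two inequalities from $r=1$ proves the second assertion.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-est}}

Set $2\beta=\nabla\log m-b$ and $2\beta'=\nabla\log m+b$. The equations \eqref{eq-hk} read
\begin{equation}\label{eq-nondiv}
\partial_th_j=\Delta h_j+2\beta\cdot\nabla h_j,\qquad-\partial_tk_j=\Delta k_j+2\beta'\cdot\nabla k_j .
\end{equation}
Let $\zeta(t)$ be a cutoff supported in $(0,T)$ in case (a), and $\zeta=1$ in case (b). Fix $q>2(n+2)$ and consider the finite quantity
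\[
Y=\sup_j\big(\|\zeta\nabla h_j\|_{2q}+\|\zeta\nabla k_j\|_{2q}\big),
\]
where the norms are taken in space-time. In both cases of Hypothesis \ref{hyp}(c), $|\nabla\log m|\le C\langle|\nabla h|+|\nabla k|\rangle$. With \eqref{eq-b}, this gives $\|\zeta\beta\|_{2q}+\|\zeta\beta'\|_{2q}\le CY$. The $L^q$ estimate for the heat equation \cite[Chapter IV]{LSU}, applied to $\zeta^2h_j$ and $\zeta^2k_j$, yields
\begin{equation}\label{eq-maxreg}
\|\zeta^2h_j\|_{W^{2,1}_q}+\|\zeta^2k_j\|_{W^{2,1}_q}\le C(1+Y^2).
\end{equation}

Let $f$ be a function on $\Tn$ and $f_r$ its mollification at scale $r\le1$. Applying the inequality $\|\nabla g\|_{2q}^2\le C\|g\|_\infty\|\nabla^2g\|_q$ to $g=f-f_r$, we get
\[
\|\nabla f\|_{2q}^2\le Cr^\alpha\|f\|_{C^\alpha}\|\nabla^2f\|_q+Cr^{-2}\|f\|_\infty^2 .
\]
We use this at each time, together with Proposition \ref{prop-holder} and \eqref{eq-maxreg}. The result is $Y^2\le Cr^\alpha(1+Y^2)+Cr^{-2}$. Choosing $r$ small, we find $Y\le C$.

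By \eqref{eq-maxreg} and the parabolic Sobolev embedding, $h_j$ and $k_j$ are bounded in $L^\infty_tC^{3/2}_x$ where $\zeta=1$. The problem is now subcritical. If $h_j,k_j$ are bounded in $L^\infty_tC^{1+\sigma}_x$, with $\sigma>0$ not an integer, then the drift terms in \eqref{eq-nondiv} are bounded in $L^\infty_tC^\sigma_x$. Duhamel's formula then bounds $h_j,k_j$ in $L^\infty_tC^{\sigma'}_x$ for all $\sigma'<\sigma+2$. This holds on a slightly smaller time interval in case (a), and on $[0,T]$ with $\sigma'<N$ in case (b). Time derivatives are estimated from \eqref{eq-nondiv} and \eqref{eq-b}, each one at the cost of two space derivatives. \qed

\section{Existence of classical solutions}\label{sec-exist}

Expanding in Fourier series, any smooth function $K$ on $\Tn\times\Tn$ can be written, for each $N$, as
\begin{equation}\label{eq-tensor}
K(x,y)=\langle h^0(x)\,k^0(y)\rangle,\qquad\|h^0_j\|_{C^N}\le1,\quad\|k^0_j\|_{C^N}\le1 .
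\end{equation}
Here $J$ is countable and $\nu(J)$ is bounded by a $C^{N'}$ norm of $K$. Changing $N$ only rescales $h_j^0$, $k^0_j$ and $\nu$.

\subsection*{Proof of Theorem \ref{thm-main}(a)}

Let $K=e^\eta$. For $\lambda\in[0,1]$, we decompose $K_\lambda=1-\lambda+\lambda K$ as in \eqref{eq-tensor}, by multiplying $\nu$ by $\lambda$ and adding one index with $h^0=k^0=1$.

\subsubsection*{A fixed point problem}

Given continuous vector fields $\beta,\beta'$ on $[0,T]\times\Tn$, solve \eqref{eq-nondiv} with $h_j(0)=h^0_j$ and $k_j(T)=k^0_j$. By the maximum principle, $|h_j|,|k_j|\le1$. The same principle, applied to $K_\lambda$ in each of its two variables, shows that $\langle hk\rangle$ lies between $\min K_\lambda$ and $\max K_\lambda$. Set $m=1/\langle hk\rangle$ and
\[
\Phi_\lambda(\beta,\beta')=\big(-\Pi^\perp[m\langle k\nabla h\rangle],\ -\Pi^\perp[m\langle h\nabla k\rangle]\big).
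\]
By the $L^q$ theory, $\nabla h_j$ and $\nabla k_j$ are Hölder continuous in $(t,x)$, uniformly in $j$, and depend continuously on $(\beta,\beta')$. So $\Phi$ is a continuous and compact map on continuous fields, and $\Phi_0=0$. Its fixed points are smooth, by the last paragraph of the proof of Theorem \ref{thm-est}.

\subsubsection*{The pressure of a fixed point}

At a fixed point, $\beta$ and $\beta'$ are gradients and $\beta+\beta'=\nabla\log m$. Write $\beta=\nabla\log F$ and $G=m/F$, so that $\beta'=\nabla\log G$. Define $p$ and $p'$ by
\[
\partial_tF=\Delta F+pF,\qquad-\partial_tG=\Delta G+p'G .
\]
Multiplying $F$ by a function of time, we arrange that $\int p(t,x)\,dx=0$ and $\int\log F(0,x)\,dx=0$. By \eqref{eq-nondiv}, $f_j=Fh_j$ solves the same equation as $F$, and $g_j=Gk_j$ the same equation as $G$. Moreover $\langle fg\rangle=1$. Put
\[
b=\beta'-\beta=\Pi^\perp[m\langle k\nabla h-h\nabla k\rangle].
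\]
The field $\langle f\nabla g-g\nabla f\rangle=b-m\langle k\nabla h-h\nabla k\rangle$ is divergence free. Therefore
\[
0=\partial_t\langle fg\rangle=-\nabla\cdot\langle f\nabla g-g\nabla f\rangle+p-p'=p-p' .
\]
Since $p=p'$, the product $m=FG$ satisfies \eqref{eq-m}.

Thus every fixed point solves \eqref{eq-m}--\eqref{eq-b} and satisfies Hypotheses \ref{hyp}, with $\Lambda$ independent of $\lambda$. Theorem \ref{thm-est}(b) bounds all fixed points in $C^\infty$. By the Leray-Schauder theorem \cite[Theorem 11.6]{GT}, $\Phi_1$ has a fixed point.

\subsubsection*{Optimality}

With this fixed point, let $\phi_0=\log F(0,\cdot)$ and $\phi_T=\log G(T,\cdot)$, and define $P$ as in the statement. Since $e^{\eta(x,y)+\phi_0(x)+\phi_T(y)}=\langle f(0,x)g(T,y)\rangle$, the Feynman-Kac formula shows that $P_t$ has density $\langle f(t)g(t)\rangle=1$. So $P\in\II$. For all $Q\in\II$,
\[
H(Q|R)-E_Q\,\eta(X_0,X_T)=H(Q|P)+\int(\phi_0+\phi_T)\,d\vol .
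\]
Hence $P$ is the unique solution of \eqref{eq-B}. The bounds on $\phi_0,\phi_T,p$ follow from those on $m$ and $\beta$, since
\begin{equation}\label{eq-p}
\nabla p=\partial_t\beta-\Delta\beta-\nabla|\beta|^2,\qquad\frac d{dt}\int\log F=\int|\beta|^2 .
\end{equation}
This completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm-main}(b)}

This time we decompose $\eta$ itself as in \eqref{eq-tensor}. Let $b$ be a divergence free drift which is smooth in space and square integrable in time. Let $h_j^b,k_j^b$ solve \eqref{eq-hk} with $m=1$ and with the data $h^0_j,k^0_j$. Then
\[
\mathcal G(b):=E_{P^b}\,\eta(X_0,X_T)=\int\langle h^b(T)\,k^0\rangle\,dx.
\]
Differentiating $\int\langle h^{b'}k^b\rangle\,dx$ in time, we find
\begin{equation}\label{eq-var}
\mathcal G(b')-\mathcal G(b)=\int_0^T\!\!\int(b'-b)\cdot\langle h^{b'}\nabla k^b\rangle\,dxdt .
\end{equation}

For $\eps>0$, we minimize $\frac14\|v\|_2^2-\mathcal G(e^{\eps\Delta}v)$ among divergence free fields $v\in L^2([0,T]\times\Tn)$. If $v_i\rightharpoonup v$, the drifts $e^{\eps\Delta}v_i$ are bounded in $L^2_tC^1_x$, and their integrals along any fixed continuous path converge. By Gronwall's lemma, the associated diffusions converge pathwise. So the second term is bounded and weakly continuous, and a minimizer $v_\eps$ exists.

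By \eqref{eq-var}, $v_\eps=2e^{\eps\Delta}\Pi\langle h\nabla k\rangle$, where $h,k$ are associated with $b_\eps=e^{\eps\Delta}v_\eps$. Since $\Pi\nabla\langle hk\rangle=0$, this gives
\[
b_\eps=-e^{2\eps\Delta}\Pi\langle k\nabla h-h\nabla k\rangle .
\]
This identity and \eqref{eq-hk} show, by induction on the number of time derivatives, that $b_\eps$ is smooth. Theorem \ref{thm-est}(b) applies and bounds $b_\eps$ in $C^\infty$, uniformly in $\eps$. Let $u$ be a limit point as $\eps\to0$. For any smooth divergence free $v$,
\[
\tfrac14\|b_\eps\|_2^2-\mathcal G(b_\eps)\le\tfrac14\|v_\eps\|_2^2-\mathcal G(b_\eps)\le\tfrac14\|v\|_2^2-\mathcal G(e^{\eps\Delta}v).
\]
Letting $\eps\to0$, we see that $u$ solves \eqref{eq-A}. \qed

\subsection*{The final velocity}

The next lemma is stated for any $a>0$.

\begin{lemma}\label{lem-mean}
Let $P$ be the solution of \eqref{eq-B}, or $P=P^u$ with $u$ a solution of \eqref{eq-A}. The mean velocity of $P$ at time $T$ is the smooth field
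\[
a\,\Pi\,E_P\big[\nabla_y\eta(X_0,X_T)\mid X_T=\cdot\,\big].
\]
\end{lemma}

\begin{proof}
For \eqref{eq-A}, formula \eqref{eq-var} gives the optimality condition $u=a\Pi\langle h\nabla k\rangle$. At time $T$ we have $k_j=k^0_j$ and $h_j=E_P[h_j^0(X_0)\mid X_T=\cdot\,]$, and the result follows.

For \eqref{eq-B}, the drift is $a\nabla\log g^{X_0}(t,X_t)$, where $g^x$ solves $-\partial_tg=\frac a2\Delta g+pg$ with $g^x(T,y)=e^{\eta(x,y)+\phi_T(y)}$; see \cite[Section 4]{ACLZ}. The mean velocity at time $T$ is therefore $aE_P[\nabla_y\eta\mid X_T=\cdot\,]+a\nabla\phi_T$. Since $P\in\II$, Itô's formula shows that the mean velocity is divergence free. So it is equal to its Leray projection.
\end{proof}

\section{Prescribed endpoint law}\label{sec-bdg}

For a smooth $p$, let $\Gamma_{s,t}(x,y)$ be the density of the measure
\[
E_R\big[e^{\int_s^tp(r,X_r)dr};\ X_t\in dy\mid X_s=x\big].
\]
It is smooth and positive for $s<t$. If $P$ has the form \eqref{eq-cl}, with $K\ge0$ merely integrable, then for $0<s<t<T$ its restriction to $[s,t]$ has the same form, with the smooth positive kernel
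\begin{equation}\label{eq-restrict}
K_{s,t}(z,z')=\iint\Gamma_{0,s}(x,z)K(x,y)\Gamma_{t,T}(z',y)\,dxdy .
\end{equation}

The pressure of a classical measure is unique. Indeed, let $f$ be continuous with zero spatial mean, and suppose that $\int_0^Tf(t,X_t)\,dt$ is $R$-a.s.\ a function of $(X_0,X_T)$. As Brownian bridges have full support, this integral takes the same value on all continuous paths between two suitable points. Hence $\int_0^T\max_xf\,dt=\int_0^T\min_xf\,dt$, and $f=0$.

\subsection*{Propagation of regularity}

\begin{proposition}\label{prop-propag}
Let $P$ be classical, and assume that $|p|\le L$ on $[s,t]\times\Tn$ for some $0<s<t<T$. Then each derivative of $p$ is bounded on $[\delta,T-\delta]\times\Tn$ in terms of its order and of $n,L,s,t,T,\delta$ only.
\end{proposition}

\begin{proof}
Let $r=(s+t)/2$ and $(J,\nu)=(\Tn,\vol)$. Set
\[
f_j(t,\cdot)=\Gamma_{r,t}(j,\cdot),\qquad g_j(s,\cdot)=\Gamma_{s,r}(\cdot,j).
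\]
These functions lie between $C^{-1}$ and $C$, by the bound on $p$.

We extend $f_j$ to $[t,T]$ by the equation $\partial_tf=\Delta f+pf$. We then set $f_j(0,x)=\int K(x,y)f_j(T,y)\,dy$, and solve the same equation on $[0,s]$. Likewise, we extend $g_j$ to $[0,s]$ by the equation $-\partial_tg=\Delta g+pg$, set $g_j(T,y)=\int K(x,y)g_j(0,x)\,dx$, and solve this equation on $[t,T]$. By the semigroup property of $\Gamma$, on both intervals $\langle fg\rangle$ is the density of the time marginal of $P$. Thus $\langle fg\rangle=1$.

Let $F=C^2\langle f\rangle$ and $G=C^2\langle g\rangle$. All the above operations are linear and preserve positivity. So the ratios $h_j=f_j/F$ and $k_j=g_j/G$ stay in $[C^{-4},1]$, whatever $K$ is. The functions $m=FG=1/\langle hk\rangle$ and $b=\nabla\log(G/F)$ satisfy \eqref{eq-m} and \eqref{eq-hk}. Differentiating $\langle fg\rangle=1$ in time shows that $b-m\langle k\nabla h-h\nabla k\rangle$ is divergence free. This is \eqref{eq-b} with $\sfA=\Pi^\perp$.

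Theorem \ref{thm-est}(a) and \eqref{eq-p} now give the desired bounds on compact subsets of $(0,s)\cup(t,T)$. Applying this result with two disjoint subintervals of $[s,t]$ in place of $[s,t]$, we cover all of $(0,T)$.
\end{proof}

\begin{lemma}\label{lem-gap}
Let $P^0$ be classical on $[0,T]$, with pressure $p^0$, and let $S\subset(0,T)$ be a compact interval of positive length. There is $\delta>0$ such that every classical $P$ with $\|P_S-P^0_S\|_{\TV}\le\delta$ satisfies $\sup_{S\times\Tn}|p-p^0|\ne1$.
\end{lemma}

\begin{proof}
Otherwise, there are classical measures $P^i$ with $P^i_S\to P^0_S$ in total variation and $\sup_{S\times\Tn}|p^i-p^0|=1$. By Proposition \ref{prop-propag}, a subsequence of $p^i$ converges uniformly on $S\times\Tn$ to some $p\ne p^0$. The variables $e^{-\int_Sp^i}\,dP^i_S/dR_S$ depend only on the endpoints of the path, and so does their limit in $L^1(R_S)$. Hence $\int_S(p-p^0)(t,X_t)\,dt$ is a function of the endpoints. This forces $p=p^0$, a contradiction.
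\end{proof}

\subsection*{Two competitors}

Let $\sigma$ be any probability measure on $\Tn\times\Tn$ with uniform marginals. Draw $(X_0,X_T)$ from $\sigma$, draw $X_{T/2}$ uniformly and independently, and join these points by Brownian bridges. It is shown in \cite[Section 5]{ACLZ} that the resulting measure $Q^\sigma$ belongs to $\II$, and that
\begin{equation}\label{eq-kappa}
\int H\big((Q^\sigma)^{xy}\big|R^{xy}\big)\,\sigma(dxdy)\le\kappa(T):=\sup_{x,y}H(\vol|R^{xy}_{T/2})<\infty .
\end{equation}
Since the heat kernel converges uniformly to $1$, $\kappa(T)\to0$ as $T\to\infty$.

\begin{lemma}\label{lem-comp}
Let $P^0$ be classical and $\pi^0=P^0_{0T}$. If $\pi\in\mathcal P$ and $\delta=\|\pi-\pi^0\|_{\TV}$ is small enough, there is $Q\in\II$ with $Q_{0T}=\pi$ and
\[
H(Q|P^0)\le H(\pi|\pi^0)+C\delta,
\]
where $C$ depends only on $P^0$.
\end{lemma}

\begin{proof}
Let $s=T/3$ and $t=2T/3$. Let $q^0(z,z'|x,y)$ be the density of $(X_s,X_t)$ under the bridge of $P^0$ from $x$ to $y$. It lies between $C^{-1}$ and $C$. Identifying $\pi$ and $\pi^0$ with their densities, put
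\[
\epsilon(x)=\int|\pi-\pi^0|(x,y)\,dy,\qquad\epsilon'(y)=\int|\pi-\pi^0|(x,y)\,dx .
\]

Draw $(x,y)$ from $\pi$, and then $(z,z')$ from $q^0(\cdot|x,y)$. The conditional density $\mu_x$ of $z$ given $x$ differs from its counterpart $\mu_x^0$ under $P^0$ by at most $C\epsilon(x)$, uniformly. Keep $z$ with probability $\min(1,\mu^0_x(z)/\mu_x(z))$. Otherwise, redraw it with a density proportional to $(\mu^0_x-\mu_x)_+$. Treat $z'$ in the same way, given $y$.

Now $(x,z)$ has law $P^0_{0s}$ and $(z',y)$ has law $P^0_{tT}$. The new conditional density $q$ of $(z,z')$ satisfies
\[
|q-q^0|\le C(\epsilon(x)+\epsilon'(y)),\qquad\text{hence}\qquad\int H(q|q^0)\,d\pi\le C\delta .
\]
The law of $(z,z')$ has uniform marginals, and its density is uniformly within $C\delta$ of that of $P^0_{st}$. It can therefore be written as $(1-\delta')P^0_{st}+\delta'\sigma$, where $\delta'\le C\delta$ and $\sigma$ has uniform marginals.

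Define $Q$ by joining $x,z,z',y$ with the bridges of $P^0$ on $[0,s]$ and on $[t,T]$, and with the bridges of $(1-\delta')P^0_{[s,t]}+\delta'Q^\sigma$ on $[s,t]$. Here $Q^\sigma$ is constructed on $[s,t]$. Then $Q\in\II$ and $Q_{0T}=\pi$. By the chain rule for entropy, $H(Q|P^0)$ is the sum of $H(\pi|\pi^0)$, of $\int H(q|q^0)\,d\pi$, and of the mean entropy of the middle bridges relative to those of $P^0$. This last quantity is a convex function of the law on $[s,t]$, and it vanishes at $P^0_{[s,t]}$. By \eqref{eq-kappa} and the boundedness of $p^0$, it is at most $C\delta'$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-bdg}}

Let $\pi\in\mathcal P$, let $P$ be the solution of \eqref{eq-bdg}, and let $P^0$ be a classical measure with kernel $K^0$. On $\II$, we have
\[
H(Q|P^0)=H(Q|R)-E_Q\log K^0(X_0,X_T).
\]
So $P$ also minimizes $H(\cdot|P^0)$ under the constraints of \eqref{eq-bdg}.

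\subsubsection*{A path of classical measures}

For a signed measure $\mu$ on $\mathbb T^{2n}$, let $\mathsf G\mu$ be the smooth function with Fourier coefficients $e^{-|\xi|}\hat\mu(\xi)$, and let $\|\mu\|_*^2=\int\mathsf G\mu\,d\mu$. For $\lambda\ge0$, let $P^\lambda$ be the unique minimizer on $\II$ of the strictly convex functional
\[
H(Q|P^0)+\tfrac\lambda2\|Q_{0T}-\pi\|_*^2 ,
\]
and let $\pi^\lambda=P^\lambda_{0T}$. The first order condition, which characterizes $P^\lambda$, says that it solves \eqref{eq-B} with
\[
\eta=\log K^0+\lambda\,\mathsf G(\pi-\pi^\lambda).
\]
By Theorem \ref{thm-main}(a), $P^\lambda$ is classical, and its potentials are bounded in $C^\infty$ for bounded $\lambda$. By compactness and uniqueness, its pressure $p^\lambda$ depends continuously on $\lambda\in[0,\infty)$.

Comparing with $P$, we obtain
\begin{equation}\label{eq-pen}
H(P^\lambda|P^0)+\tfrac\lambda2\|\pi^\lambda-\pi\|_*^2\le H(P|P^0).
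\end{equation}
By lower semicontinuity and the uniqueness of $P$, as $\lambda\to\infty$ the measures $P^\lambda$ converge weakly to $P$, and $H(P^\lambda|P^0)\to H(P|P^0)$. The explicit form of $P^\lambda$ gives
\[
H(P|P^\lambda)=H(P|P^0)-H(P^\lambda|P^0)-\lambda\|\pi^\lambda-\pi\|_*^2 .
\]
So $H(P|P^\lambda)\to0$, and $P^\lambda\to P$ in total variation.

Suppose that the pressures $p^\lambda$ stay bounded on some time interval $S$ as $\lambda\to\infty$. By Proposition \ref{prop-propag}, a subsequence converges in $C^\infty((0,T)\times\Tn)$ to some $p$. On each $[s,t]\subset(0,T)$, the measure $P_{[s,t]}$ then has the form \eqref{eq-cl} with an integrable kernel. By \eqref{eq-restrict}, $\pi$ is regular.

\subsubsection*{Proof of (a)}

Take first $P^0=R$. The entropy $H(P^\lambda|R)$ is the sum of $H(\pi^\lambda|R_{0T})$ and of the mean entropy of the bridges. Both terms are lower semicontinuous in total variation and their sum converges, so each of them converges. Thus $\pi^\lambda\to\pi$ in $\mathcal P$. This shows that the endpoint laws of classical measures are dense.

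Next, let $P^0$ be any classical measure, and let $S=[T/3,2T/3]$. Since $\log(d\pi^0/dR_{0T})$ is bounded, $\{\pi:H(\pi|\pi^0)<\delta\}$ is an open neighborhood of $\pi^0$ in $\mathcal P$. Let $\pi$ belong to it. By Pinsker's inequality, Lemma \ref{lem-comp} and \eqref{eq-pen},
\[
H(P^\lambda|P^0)\le\delta+C\sqrt\delta\qquad\text{for all }\lambda\ge0 .
\]
If $\delta$ is small, Lemma \ref{lem-gap} applies to every $P^\lambda$. The continuous function $\lambda\mapsto\sup_{S\times\Tn}|p^\lambda-p^0|$ vanishes at $\lambda=0$ and never takes the value $1$. Hence it is bounded, and $\pi$ is regular.

\subsubsection*{Proof of (b)}

Take $P^0=R$ and $S=[T/2-1,T/2+1]$. Each $P^\lambda$ solves \eqref{eq-bdg} for its own endpoint law. So \eqref{eq-kappa} gives
\[
H\Big(P^\lambda\,\Big|\int R^{xy}\,\pi^\lambda(dxdy)\Big)\le\kappa(T).
\]
Moreover, $\|R^{xy}_S-R_S\|_{\TV}\to0$ as $T\to\infty$, uniformly in $x,y$. Therefore $\|P^\lambda_S-R_S\|_{\TV}\to0$, uniformly in $\lambda$ and $\pi$. We apply Lemma \ref{lem-gap} to the restrictions to $[T/2-2,T/2+2]$, so that its constant $\delta$ depends only on $n$. For $T$ large enough, we conclude as in (a). \qed

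\section{Convergence to the Navier-Stokes equation}\label{sec-ns}

We prove Theorem \ref{thm-ns}. Here $a>0$ is arbitrary, the constants depend on $U$, $q$, $a$, $T$ and $s_0$, and $\tau$ is small. We study one step, whose time interval is shifted to $[0,\tau]$. Set
\[
e=u_i-U(0),\qquad\mathcal E_i=\|e\|_{L^2}.
\]
For $Q\in\II$ with finite entropy and drift $v$, Girsanov's theory gives
\[
\Xi(Q)^2:=\frac1\tau E_Q\int_0^\tau|v_t-U(t,X_t)|^2\,dt=\frac{2a}\tau H(Q|P^U).
\]

\subsection*{The minimizer is close to $P^U$}

\begin{lemma}\label{lem-close}
The minimizer $P^i$ satisfies $\Xi(P^i)\le C(\mathcal E_i+\sqrt\tau)$.
\end{lemma}

\begin{proof}
Let $Q$ be as above and write $\Xi=\Xi(Q)$. Let $Z_t=\int_0^tv_r\,dr+\sqrt a\,W_t$ be the displacement, and let $O$ be the event that $\sup_t|Z_t|>1/8$. Chebyshev's inequality and the Gaussian tail of $W$ give
\begin{equation}\label{eq-far}
Q(O)^{1/2}\le C\tau(\Xi+\tau).
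\end{equation}
Also, since $U$ is Lipschitz and $X_0$ is uniform,
\begin{equation}\label{eq-near}
\|U(t,X_t)-u_i(X_0)\|_{L^2(Q)}\le\mathcal E_i+C\sqrt\tau+C\tau\Xi .
\end{equation}
By Itô's formula,
\[
aE_Q\,\eta_i=E_Q\int_0^\tau u_i(X_0)\cdot\big(Ds(Z_t)v_t+\tfrac a2\Delta s(Z_t)\big)\,dt .
\]
Outside $O$, we have $Ds=\mathrm{Id}$ and $\Delta s=0$. With \eqref{eq-girsanov}, this gives
\[
\frac a\tau\big(H(Q|R)-E_Q\,\eta_i\big)=\frac1{2\tau}E_Q\int_0^\tau|v_t-u_i(X_0)|^2\,dt-\frac12\|u_i\|_{L^2}^2+\mathcal R(Q),
\]
where
\begin{align*}
|\mathcal R(Q)|&\le\frac C\tau E_Q\int_0^\tau\mathbf 1_O\,(1+|e(X_0)|)\,(1+|v_t-U(t,X_t)|)\,dt\\
&\le C(\mathcal E_i+\tau\Xi+\tau^2)(\Xi+\tau^2).
\end{align*}
The measure $P^U$ is admissible in both \eqref{eq-B} and \eqref{eq-A}, and $\Xi(P^U)=0$. Compare $P^i$ with it, and use \eqref{eq-near} for both measures. With $\Xi=\Xi(P^i)$, we obtain
\[
\tfrac14\Xi^2\le(\mathcal E_i+C\sqrt\tau+C\tau\Xi)^2+C(\mathcal E_i+\tau\Xi+\tau^2)(\Xi+\tau^2).
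\]
For small $\tau$, this implies the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{thm-ns}}

Write $\Xi=\Xi(P^i)$, and let $E$ be the expectation under $P^i$. By Lemma \ref{lem-mean},
\[
u_{i+1}=\Pi\,E\big[Ds(Z_\tau)\,u_i(X_0)\mid X_\tau=\cdot\,\big].
\]
The diagonal matrix $Ds$ has norm at most $1$, and both $X_0$ and $X_\tau$ are uniform. So the contribution of $e$ has $L^2$ norm at most $\mathcal E_i$. With \eqref{eq-far}, we get
\begin{equation}\label{eq-update}
\big\|u_{i+1}-\Pi\,E[U(0,X_0)\mid X_\tau=\cdot\,]\big\|_{L^2}\le\mathcal E_i+C\tau(\Xi+\tau).
\end{equation}

Let $V$ solve $\partial_tV+U\cdot\nabla V=\frac a2\Delta V$ with $V(0)=U(0)$. By the Navier-Stokes equation, $V(\tau)=U(\tau)+\tau\nabla q(0)+O(\tau^2)$. Hence
\[
\|\Pi V(\tau)-U(\tau)\|_{L^2}\le C\tau^2.
\]

Since $U$ is divergence free, the time reversal of $P^U$ is the diffusion with drift $-U(\tau-t,\cdot)$. Relative entropy is invariant under time reversal. So under $P^i$, the reversed process $X^*_t=X_{\tau-t}$ has drift $-U(\tau-t,X^*_t)+w_t$, with $E\int_0^\tau|w_t|^2dt=\tau\Xi^2$. Itô's formula for $V(\tau-t,X^*_t)$ gives
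\[
E[U(0,X_0)\mid X_\tau]-V(\tau,X_\tau)=E\Big[\int_0^\tau w_t\cdot\nabla V(\tau-t,X_t^*)\,dt\ \Big|\ X_\tau\Big].
\]
The right-hand side has $L^2$ norm at most $C\tau\Xi$.

Combining these bounds with \eqref{eq-update} and Lemma \ref{lem-close}, we arrive at
\[
\mathcal E_{i+1}\le(1+C\tau)\,\mathcal E_i+C\tau^{3/2}.
\]
As $\mathcal E_0=0$, it follows that $\mathcal E_i\le C\sqrt\tau$ for all $i\le N$. Finally, $P^U$ is Markov and all time marginals are uniform, so the entropy is additive over the steps:
\[
H(P^\tau|P^U)=\sum_{i<N}\frac\tau{2a}\,\Xi(P^i)^2\le C\tau .
\]
This completes the proof. \qed

\end{document}
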